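\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Ri}{{\bf R}}
\newcommand{\cd}{{\cal D}}
\newcommand{\one}{{\bf 1}}
\newcommand{\divv}{\mathop{\rm div}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}\hspace{8pt}}{\hfill$\Box$\par\bigskip}

\begin{document}

\begin{center}
{\Large\bf Gaussian bounds for operators of Gru\v{s}in type:}\\[2mm]
{\Large\bf an elementary proof}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

\begin{quote}
Let $H$ be a divergence form operator on $L_2(\Ri^n\times\Ri^m)$ whose real, symmetric, measurable coefficients are comparable with those of a generalized Gru\v{s}in operator. Robinson and Sikora proved that $e^{-tH}$ is conservative and that its kernel satisfies
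\[
0\leq K_t(x\,;y)\leq a\,(|B(x\,;t^{1/2})|\,|B(y\,;t^{1/2})|)^{-1/2}\,e^{-d(x;y)^2/(4(1+\varepsilon)t)}\;.
\]
We give a short, self-contained proof for their full range of parameters. An integration by parts and the Poincar\'e inequality on a Euclidean box yield a Nash inequality with a confining term. This leads to a linear differential inequality for a weighted $L_2$-norm, and one integration produces the volume factor and the Gaussian factor together.
\end{quote}

\section{Introduction}\label{S1}

Nash \cite{Nash} showed that the decay of the heat kernel of a strongly elliptic operator can be read off from a differential inequality for the $L_2$-norm of a solution. Aronson \cite{Aro} then obtained Gaussian bounds with the help of a time-dependent weight. For degenerate operators the rate of decay varies from point to point, and Nash's argument does not apply as it stands. The general criteria which replace it are much more elaborate. Those of Grigor'yan \cite{Gri1} and Saloff-Coste \cite{Sal} pass through a mean value inequality proved by iteration. That of Boutayeb, Coulhon and Sikora \cite{BCS} rests on the finite speed of propagation of waves. We show that for operators of Gru\v{s}in type one differential inequality is still enough.

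Write $x=(x_1,x_2)\in\Ri^n\times\Ri^m$, with $n\geq1$ and $m\geq0$, and set $N=n+m$. If $m=0$ all reference to $x_2$ is to be omitted. Following \cite{RS1} let $s^{(\alpha,\alpha')}$ stand for $s^\alpha$ when $s\leq1$ and for $s^{\alpha'}$ when $s\geq1$. The symbol $\sim$ indicates a two-sided bound with positive constants. The operators in question are
\[
H=-\sum^N_{i,j=1}\partial_i\,c_{ij}\,\partial_j
\]
where the matrix $C=(c_{ij})$ is real, symmetric and measurable and
\begin{equation}
C(x)\sim|x_1|^{(2\delta_1,2\delta_1')}I_n\oplus|x_1|^{(2\delta_2,2\delta_2')}I_m
\label{e1.1}
\end{equation}
almost everywhere, with $0\leq\delta_1,\delta_1'<1$ and $\delta_2,\delta_2'\geq0$. Set $\Gamma(\psi)=\nabla\psi\cdot C\,\nabla\psi$. The Riemannian distance is
\[
d(x\,;y)=\sup_{\psi\in\cd}\,(\psi(x)-\psi(y))\;,\qquad
\cd=\{\psi\in W^{1,\infty}(\Ri^N):\Gamma(\psi)\leq1\}\;,
\]
and $|B(x\,;r)|$ is the Lebesgue measure of the ball $\{y:d(x\,;y)<r\}$.

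The main result of Robinson and Sikora (\cite{RS1}, Theorems~6.1 and 6.4 and Corollary~6.6) is that the semigroup $S_t=e^{-tH}$ satisfies $S_t\one=\one$ and that for each $\varepsilon>0$ there is an $a>0$ such that its kernel satisfies
\begin{equation}
0\leq K_t(x\,;y)\leq a\,(|B(x\,;t^{1/2})|\,|B(y\,;t^{1/2})|)^{-1/2}\,e^{-d(x;y)^2/(4(1+\varepsilon)t)}
\label{e1.2}
\end{equation}
for all $t>0$ and almost all $x,y$. Their proof has four stages. First, fractional Hardy inequalities and operator monotonicity give a uniform bound on $K_t$. Secondly, the distance is computed up to equivalence. Thirdly, $K_t$ is compared with a non-degenerate kernel by means of the wave equation. Finally a separate theorem supplies the Gaussian factor.

A later paper \cite{RS2} obtains two-sided bounds from the Poincar\'e inequality on Riemannian balls and the general theory. But it builds on \cite{RS1}, and it also shows that this inequality fails if $n=1$ and $\delta_1\vee\delta_1'\geq1/2$. Recent work, such as \cite{He}, continues to draw the upper bound from \cite{RS1}, and we know of no other proof for all values of the parameters. Uniform bounds for related operators are derived from Hardy inequalities in \cite{DMP}, and stronger degeneracies are treated by Davies' method in \cite{Bou}.

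Our proof requires none of the four stages and does not distinguish between values of the parameters. The idea is as follows. When one differentiates
\[
E(t)=\|e^{\theta\psi^2/(4t)}S_t\varphi\|_2^2\;,\qquad 0<\theta<1\;,\quad\psi\in\cd\;,
\]
two negative terms appear, an energy and a confining potential proportional to $\psi^2/t^2$. If both are discarded one has the usual integrated maximum principle. We keep both. The potential controls the region where $\psi$ is much larger than $t^{1/2}$. The energy controls a thin strip around $x_1=0$. On the remaining region $H$ is non-degenerate and the weight is bounded, so the $L_1$-contractivity of $S$ can be used. The outcome is a linear inequality
\[
t\,E'(t)+\nu\,E(t)\leq a\,\|\varphi\|_1^2/\mbox{volume}
\]
in which $\nu$ can be taken as large as one wishes. Integration gives (\ref{e1.2}).

The ingredients have well-known sources. The weight is Aronson's, and the passage from $E(t)$ to pointwise bounds is that of Grigor'yan \cite{Gri1} \cite{Gri2}. The confining effect of a Gaussian weight is familiar from Escobedo and Kavian \cite{EK}. Nash inequalities with a position-dependent volume occur in Kigami \cite{Kig} and in \cite{BCS}. The closest precedent for our argument is the work of Mourrat and Otto \cite{MO} on lattices. Their anchored Nash inequality also contains a moment term and is also proved by summing over boxes. They combine it with a polynomial weight and two coupled differential inequalities to obtain polynomial off-diagonal decay. What appears to be new here is the use of the Aronson weight to generate the moment term, which closes the estimate in one linear step.

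Section~\ref{S2} fixes the definitions. The Nash inequality is proved in Section~\ref{S3}, the one volume estimate we need in Section~\ref{S4} and the two theorems in Section~\ref{S5}. Beyond the basic theory of Dirichlet forms and Sobolev functions we use only the Poincar\'e inequality on a box, the Dunford--Pettis theorem and Lebesgue's differentiation theorem.

\section{Preliminaries}\label{S2}

All functions are real. The letter $a$ denotes a positive constant which may change from line to line. It depends only on $n$, $m$, the exponents and constants in (\ref{e1.1}) and, where it is present, on the parameter $\theta$ or $\varepsilon$.

First we define $H$. Consider the form $\varphi\mapsto\int\Gamma(\varphi)$ on those $\varphi\in W^{1,2}(\Ri^N)$ for which it is finite. The open set $U=\{x_1\neq0\}$ has full measure and $C\sim I$ on each of its compact subsets. Hence a sequence which is Cauchy in the form norm converges in $W^{1,2}_{\rm loc}(U)$. It follows that the form is closable, that its closure $h$ has domain $D(h)\subseteq W^{1,2}_{\rm loc}(U)$ and that $h(\varphi)=\int\Gamma(\varphi)$ on $D(h)$. As in \cite{RS1}, $H$ is the self-adjoint operator associated with $h$. Normal contractions do not increase $\Gamma$, so $h$ is a Dirichlet form and $S_t$ is positive and contractive on each $L_p$ (\cite{FOT}, Theorems~3.1.1 and 1.4.1).

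Lipschitz functions of compact support belong to $D(h)$. Moreover, if $f\in W^{1,\infty}$ and $\Gamma(f)$ is bounded then multiplication by $f$ preserves the initial domain and is continuous in the form norm. Therefore it preserves $D(h)$ and the product rule holds there. The set $\cd$ is closed under $\vee$, $\wedge$, change of sign and addition of constants.

Secondly, we record the weighted energy identity. Let $\xi_t=k(t)\,\xi$ where $k$ is smooth, $\xi\in W^{1,\infty}$ and $\Gamma(\xi)$ is bounded. Let $\varphi\in L_2$ and set $v_t=e^{\xi_t}S_{t-\tau}\varphi$. Then
\begin{equation}
\frac12\,\frac{d}{dt}\|v_t\|_2^2=-h(v_t)+\int\big(\Gamma(\xi_t)+\partial_t\xi_t\big)\,v_t^2
\label{e2.1}
\end{equation}
for $t>\tau$. Indeed the left side equals $-h(e^{-\xi_t}v_t,e^{\xi_t}v_t)+\int(\partial_t\xi_t)\,v_t^2$, and
\[
h(e^{-\xi_t}v,e^{\xi_t}v)=\int(\nabla v-v\nabla\xi_t)\cdot C\,(\nabla v+v\nabla\xi_t)=h(v)-\int\Gamma(\xi_t)\,v^2\;.
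\]

Thirdly, we express the coefficients in a more convenient variable. Set
\[
\rho(x)=|x_1|^{(1-\delta_1,\,1-\delta_1')}\;,\qquad
\omega_i(s)=s^{(\delta_i/(1-\delta_1),\;\delta_i'/(1-\delta_1'))}\;.
\]
Then $\omega_i(1)=1$ and
\begin{gather}
|x_1|=\rho\,\omega_1(\rho)\;,\label{e2.2}\\
\Gamma(\varphi)\sim\omega_1(\rho)^2\,|\nabla_{x_1}\varphi|^2+\omega_2(\rho)^2\,|\nabla_{x_2}\varphi|^2\;,\label{e2.3}\\
\omega_i(s)\leq\omega_i(\lambda s)\leq\lambda^\kappa\,\omega_i(s)\qquad(s>0,\ \lambda\geq1)\;,\label{e2.4}
\end{gather}
where $\kappa$ is the largest of the exponents in $\omega_1$ and $\omega_2$. Nothing else about the coefficients will be used.

If $\rho(x)\geq\rho(y)>0$ then (\ref{e2.2}) and (\ref{e2.4}) give $|x_1|-|y_1|\geq(\rho(x)-\rho(y))\,\omega_1(\rho(y))$. So $|\nabla\rho|\leq1/\omega_1(\rho)$ almost everywhere and $\rho\vee r$ is Lipschitz for each $r>0$. By (\ref{e2.3}) there is therefore a $b>0$ such that
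\begin{equation}
b^{-1}\big(s-(\rho\vee r)\big)_+\in\cd\qquad(s\geq0,\ r>0)\;.
\label{e2.5}
\end{equation}

Finally define
\[
V(s\,;r)=r^N\,\omega_1(s\vee r)^n\,\omega_2(s\vee r)^m\qquad(s\geq0,\ r>0)\;.
\]
This function is continuous and non-decreasing in each variable. With $\nu=N(1+\kappa)$ it satisfies
\begin{equation}
V(\lambda s\,;\lambda r)\leq\lambda^\nu\,V(s\,;r)\qquad(\lambda\geq1)\;.
\label{e2.6}
\end{equation}

\section{Nash estimates}\label{S3}

The aim of this section is the following inequality.

\begin{prop}\label{p3.1}
There is an $a_0>0$ with the following property. Let $r,\ell>0$, let $0\leq\psi\in\cd$, assume the set $\{\psi\leq\ell\}$ is not empty and let $s$ be the infimum of $\rho$ over this set. Then
\[
\|v\|_2^2\leq a_0\bigg(r^2\,h(v)+\ell^{-2}\,\|\psi v\|_2^2+V(s\,;r)^{-1}\Big(\int_{\psi\leq\ell+a_0r}|v|\Big)^2\bigg)
\]
for all $v\in D(h)$.
\end{prop}

The degeneracy is dealt with by an estimate of Hardy type. We prove it by the standard divergence argument (see, for example, \cite{Mit}).

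\begin{lemma}\label{l3.2}
If $r>0$ and $v\in D(h)$ then
\[
\int_{\rho<r}v^2\leq a\,r\,\|v\|_2\,h(v)^{1/2}\;.
\]
\end{lemma}
\begin{pf}
By closure we may assume $v\in W^{1,2}(\Ri^N)$. Set $L=r\,\omega_1(r)$, so that $\{\rho<r\}=\{|x_1|<L\}$, and consider the bounded Lipschitz vector field $Z=x_1/(|x_1|\vee L)$ on $\Ri^n$. Its divergence is $n/L$ if $|x_1|<L$ and $(n-1)/|x_1|\geq0$ if $|x_1|>L$. Moreover,
\[
|Z|=1\wedge\frac{\rho\,\omega_1(\rho)}{r\,\omega_1(r)}\leq\frac{\omega_1(\rho)}{\omega_1(r)}
\]
because $\omega_1$ is non-decreasing. Hence, by (\ref{e2.3}),
\[
\frac nL\int_{\rho<r}v^2\leq\int(\divv Z)\,v^2=-2\int v\,Z\cdot\nabla_{x_1}v\leq\frac{a}{\omega_1(r)}\,\|v\|_2\,h(v)^{1/2}\;.
\]
Now multiply by $L/n$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{p3.1}]
Set $\Omega=\{\psi\leq\ell,\ \rho\geq r\}$. The sets $\{\psi>\ell\}$, $\{\rho<r\}$ and $\Omega$ cover $\Ri^N$. Therefore Lemma~\ref{l3.2} gives
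\begin{equation}
\|v\|_2^2\leq\ell^{-2}\,\|\psi v\|_2^2+\Big(\tfrac12\,\|v\|_2^2+a\,r^2\,h(v)\Big)+\int_\Omega v^2\;.
\label{e3.1}
\end{equation}

To estimate the last term set $\sigma=s\vee r$ and note that $\rho\geq\sigma$ on $\Omega$. Tile $\Ri^N$ with translates of $Q_1\times Q_2$, where $Q_1\subset\Ri^n$ and $Q_2\subset\Ri^m$ are cubes and $Q_i$ has diameter $r\,\omega_i(\sigma)/2$. Each tile has volume comparable with $V(s\,;r)$. If a tile $Q$ meets $\Omega$ then
\[
|x_1|\geq\sigma\,\omega_1(\sigma)-r\,\omega_1(\sigma)/2\geq(\sigma/2)\,\omega_1(\sigma/2)
\]
on $Q$. Thus $\rho\geq\sigma/2$ and $\omega_i(\rho)\geq2^{-\kappa}\omega_i(\sigma)$ on $Q$.

In the coordinates $z_i=x_i/(r\,\omega_i(\sigma))$ the tile is a box whose sides depend only on $n$ and $m$. By (\ref{e2.3}) one has $|\nabla_zf|^2\leq a\,r^2\,\Gamma(f)$ on this box. Taking $f=\psi$ one finds $\psi\leq\ell+a\,r$ on $Q$. Taking $f=v$ and writing $v_Q$ for the mean over $Q$, the Euclidean Poincar\'e inequality gives
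\[
\int_Qv^2=\int_Q(v-v_Q)^2+|Q|\,v_Q^2\leq a\,r^2\int_Q\Gamma(v)+a\,V(s\,;r)^{-1}\Big(\int_Q|v|\Big)^2\;.
\]
Sum over the tiles which meet $\Omega$. Since a sum of squares of non-negative numbers is at most the square of their sum,
\[
\int_\Omega v^2\leq a\,r^2\,h(v)+a\,V(s\,;r)^{-1}\Big(\int_{\psi\leq\ell+ar}|v|\Big)^2\;.
\]
Substitution in (\ref{e3.1}) completes the proof.
\end{pf}

\section{Volume estimates}\label{S4}

Only an upper bound on the volume is required, and this follows from one trial function. Boxes of the kind used here go back to Franchi and Lanconelli \cite{FL}. For $y\in\Ri^N$ and $r>0$ put $\sigma=\rho(y)\vee r$ and
\[
g_{y,r}(x)=r\wedge\max_{i=1,2}\frac{|x_i-y_i|}{\omega_i(\sigma)}\;.
\]

\begin{prop}\label{p4.1}
There is a $c\geq1$ such that $c^{-1}g_{y,r}\in\cd$ for all $y$ and $r$. Moreover,
\[
|\{g_{y,r}<r\}|\leq a\,V(\rho(y)\,;r)\qquad\mbox{and}\qquad|B(y\,;r)|\leq a\,V(\rho(y)\,;r)\;.
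\]
\end{prop}
\begin{pf}
The set $P=\{g_{y,r}<r\}$ is a product of Euclidean balls with radii $r\,\omega_i(\sigma)$. This gives the first volume bound. On $P$ one has
\[
|x_1|\leq|y_1|+r\,\omega_1(\sigma)\leq2\sigma\,\omega_1(2\sigma)\;,
\]
so $\rho\leq2\sigma$ and $\omega_i(\rho)\leq2^\kappa\omega_i(\sigma)$. Since $\nabla g_{y,r}=0$ almost everywhere outside $P$ it follows from (\ref{e2.3}) that $\Gamma(g_{y,r})\leq c^2$ for a fixed $c\geq1$.

Now $g_{y,cr}(y)=0$ and therefore $g_{y,cr}\leq c\,d(y\,;\cdot)$. Hence $B(y\,;r)\subseteq\{g_{y,cr}<c\,r\}$, and the second volume bound follows from the first and (\ref{e2.6}). The ball is measurable because $d(y\,;\cdot)$ is a supremum of continuous functions.
\end{pf}

\section{Kernel bounds}\label{S5}

We begin with the conservation property. The argument is in the manner of Gaffney \cite{Gaf}: exponential decay of the energy outweighs polynomial growth of the volume.

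\begin{thm}\label{t5.1}
Assume $(\ref{e1.1})$. Then $S_t\one=\one$ for all $t>0$.
\end{thm}
\begin{pf}
Fix $T>0$ and a compactly supported $\varphi\in L_2$. For $r\geq1$ set $g=g_{0,r}$ and
\[
\chi_r=1\wedge(2-2g/r)\;,\qquad\xi=c^{-1}\big(g\wedge(r/2)\big)\;,\qquad v_t=e^\xi S_t\varphi\;.
\]
Since $g(x)\leq|x|$ one has $\chi_r\to\one$ pointwise as $r\to\infty$, and $\|v_0\|_2$ is bounded uniformly in $r$. The function $\chi_r$ is Lipschitz with compact support, and $h(\chi_r)\leq a\,r^\nu$ by Proposition~\ref{p4.1} and (\ref{e2.6}).

As $\xi\in\cd$ the identity (\ref{e2.1}) gives $\frac{d}{dt}(e^{-2t}\|v_t\|_2^2)\leq-2\,e^{-2t}h(v_t)$. Hence $\int_0^Tdt\,h(v_t)\leq e^{2T}\|v_0\|_2^2$. But $\nabla\chi_r$ vanishes almost everywhere outside the open set $\{g>r/2\}$, and on this set $\xi=r/(2c)$. Therefore
\begin{align*}
|(\chi_r,S_T\varphi-\varphi)|&=\Big|\int_0^Tdt\,h(\chi_r,S_t\varphi)\Big|=e^{-r/(2c)}\,\Big|\int_0^Tdt\,h(\chi_r,v_t)\Big|\\
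&\leq a\,e^{-r/(2c)}\,r^{\nu/2}\,T^{1/2}e^T\,\|v_0\|_2\;.
\end{align*}
Since $\varphi,S_T\varphi\in L_1$ the limit $r\to\infty$ gives $\int S_T\varphi=\int\varphi$. Such $\varphi$ are dense in $L_1$, so $S_T\one=\one$ by duality.
\end{pf}

Now we come to the upper bound.

\begin{thm}\label{t5.2}
Assume $(\ref{e1.1})$. Then $S_t$ has a bounded integral kernel $K_t$, and for each $\varepsilon>0$ there is an $a>0$ such that $(\ref{e1.2})$ holds for all $t>0$ and almost all $(x,y)$.
\end{thm}

The theorem is a consequence of the following weighted estimate.

\begin{prop}\label{p5.3}
For each $\theta$ with $0<\theta<1$ there is an $a>0$ such that
\[
\|e^{\theta\psi^2/(4T)}S_T\varphi\|_2^2\leq a\,V(s\,;T^{1/2})^{-1}\,\|\varphi\|_1^2
\]
whenever $T>0$, $s\geq0$, $0\leq\psi\in\cd$ and $\varphi\in L_1\cap L_2$ vanishes outside the set $\{\psi=0,\ \rho\geq s\}$.
\end{prop}
\begin{pf}
Let $R=T^{1/2}$ and $\varphi\neq0$. The function $b^{-1}(s-(\rho\vee R))_+$ belongs to $\cd$, by (\ref{e2.5}), and it vanishes where $\rho\geq s$. Replacing $\psi$ by its maximum with this function preserves the hypotheses and does not decrease the left side. So we may assume
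\begin{equation}
s\leq(\rho\vee R)+b\,\psi\;.
\label{e5.1}
\end{equation}

Fix $0<\tau<T$. For $\tau\leq t\leq T$ set
\[
\xi_t=\theta\psi^2/(4t)\;,\qquad v_t=e^{\xi_t}S_{t-\tau}\varphi\;,\qquad E(t)=\|v_t\|_2^2\;.
\]
Then $E(\tau)=\|\varphi\|_2^2$. Since $\Gamma(\xi_t)+\partial_t\xi_t\leq-\theta(1-\theta)\,\psi^2/(4t^2)$ it follows from (\ref{e2.1}) that
\begin{equation}
-t\,E'(t)\geq\mu\,\big(t\,h(v_t)+t^{-1}\|\psi v_t\|_2^2\big)\;,\qquad\mu=\theta(1-\theta)/2\;.
\label{e5.2}
\end{equation}

Fix $0<\eta\leq1$ with $a_0\,\eta^2\,\nu\leq\mu$ and apply Proposition~\ref{p3.1} to $v_t$ with
\[
r=\eta\,t^{1/2}\;,\qquad\ell=\eta^{-1}t^{1/2}\;.
\]
By (\ref{e5.2}) the first two terms on the right of that inequality add up to at most $-t\,E'(t)/\nu$. On the set $\{\psi\leq\ell+a_0r\}$ one has $\xi_t\leq(\eta^{-1}+a_0)^2$. So the integral in the third term is at most $a\,\|S_{t-\tau}\varphi\|_1\leq a\,\|\varphi\|_1$. Consequently
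\begin{equation}
t\,E'(t)+\nu\,E(t)\leq a\,V(s_t\,;r)^{-1}\,\|\varphi\|_1^2
\label{e5.3}
\end{equation}
where $s_t$ is the infimum of $\rho$ over $\{\psi\leq\ell\}$.

Next we compare the volumes. One has $\ell\leq R/\eta$ and $r\leq R$. Therefore (\ref{e5.1}) gives
\[
s\leq(1+b/\eta)\,(s_t\vee R)\leq\lambda\,(s_t\vee r)\;,\qquad\lambda=(1+b/\eta)\,R/r\;.
\]
In addition $R\leq\lambda\,r$. Hence (\ref{e2.6}) yields
\[
V(s\,;R)\leq\lambda^\nu\,V(s_t\,;r)\leq a\,(T/t)^{\nu/2}\,V(s_t\,;r)\;.
\]
Thus (\ref{e5.3}), multiplied by $t^{\nu-1}$, implies
\[
\frac{d}{dt}\big(t^\nu E(t)\big)\leq a\,T^{\nu/2}\,t^{\nu/2-1}\,V(s\,;R)^{-1}\,\|\varphi\|_1^2\;.
\]
Integrating from $\tau$ to $T$ one obtains
\[
\|e^{\xi_T}S_{T-\tau}\varphi\|_2^2\leq(\tau/T)^\nu\,\|\varphi\|_2^2+a\,V(s\,;R)^{-1}\,\|\varphi\|_1^2
\]
with $a$ independent of $\tau$. Since $\xi_T$ is bounded the proposition follows on letting $\tau\to0$.
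\end{pf}

\begin{pf}[Proof of Theorem~\ref{t5.2}]
Proposition~\ref{p5.3} with $\psi=0$ and $s=0$ shows that $S_{t/2}$ is bounded from $L_1$ to $L_2$. By self-adjointness $S_t$ is then bounded from $L_1$ to $L_\infty$. The Dunford--Pettis theorem states that such an operator has a bounded measurable kernel $K_t$. The kernel is non-negative because $S_t$ is positive.

Let $(x,y)$ be a Lebesgue point of $K_t$, let $f\in\cd$ and let $X$ and $Y$ be Euclidean balls of equal radius centred at $x$ and $y$. Put
\[
\psi_X=(\inf_Xf-f)_+\;,\qquad\psi_Y=(f-\sup_Yf)_+\;,\qquad\Delta=(\inf_Xf-\sup_Yf)_+\;.
\]
Then $\psi_X,\psi_Y\in\cd$ and they vanish on $X$ and $Y$, respectively. Moreover, $\psi_X+\psi_Y\geq\Delta$ and so $\psi_X^2+\psi_Y^2\geq\Delta^2/2$. Set $\theta=(1+\varepsilon)^{-1}$. The Cauchy--Schwarz inequality, Proposition~\ref{p5.3} with $T=t/2$ and (\ref{e2.6}) give
\begin{align*}
\int_{X\times Y}K_t&=(S_{t/2}\one_X,S_{t/2}\one_Y)\\
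&\leq e^{-\theta\Delta^2/(4t)}\,\|e^{\theta\psi_X^2/(2t)}S_{t/2}\one_X\|_2\,\|e^{\theta\psi_Y^2/(2t)}S_{t/2}\one_Y\|_2\\
&\leq a\,e^{-\theta\Delta^2/(4t)}\,\big(V(\inf_X\rho\,;t^{1/2})\,V(\inf_Y\rho\,;t^{1/2})\big)^{-1/2}\,|X|\,|Y|\;.
\end{align*}
Divide by $|X|\,|Y|$ and shrink the balls to their centres. Then $\Delta\to(f(x)-f(y))_+$. The set of Lebesgue points does not depend on $f$, so one may optimize over $f\in\cd$ to find
\begin{equation}
K_t(x\,;y)\leq a\,\big(V(\rho(x)\,;t^{1/2})\,V(\rho(y)\,;t^{1/2})\big)^{-1/2}\,e^{-\theta\,d(x;y)^2/(4t)}\;.
\label{e5.4}
\end{equation}
Proposition~\ref{p4.1} converts this into (\ref{e1.2}).
\end{pf}

\section{Concluding remarks}\label{S6}

The uniform estimate which is the starting point of \cite{RS1} is now a corollary. One has $V(s\,;r)\geq V(0\,;r)=r^{(D,D')}$, where $D=N+(n\delta_1+m\delta_2)/(1-\delta_1)$ and $D'$ is given by the same formula with primed exponents. Thus (\ref{e5.4}) implies $\|S_t\|_{1\to\infty}\leq a\,t^{(-D/2,-D'/2)}$. Proposition~5.1 of \cite{RS1} shows that in fact $|B(x\,;r)|\sim V(\rho(x)\,;r)$, so (\ref{e5.4}) and (\ref{e1.2}) are equivalent. We have not needed the lower half of this equivalence.

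The case $n=1$ and $\delta_1\vee\delta_1'\geq1/2$ required no special treatment. The reason is that the Poincar\'e inequality was applied only on boxes which avoid $x_1=0$, while the vector field of Lemma~\ref{l3.2} vanishes on this set. At no point were the values of a function on the two sides of the degeneracy compared.

Finally, the power form of the coefficients is inessential. Theorems~\ref{t5.1} and \ref{t5.2} hold, with the same proofs, whenever $C\sim w_1(|x_1|)^2I_n\oplus w_2(|x_1|)^2I_m$ and the $w_i$ are positive functions satisfying
\[
w_i(u)\leq w_i(\lambda u)\leq\lambda^{\kappa_i}\,w_i(u)\qquad(u>0,\ \lambda\geq1)
\]
with $\kappa_1<1$. To see this normalize by $w_i(1)=1$ and set $p(u)=u/w_1(u)$. Then $p$ is an increasing bijection of the positive half-line and $p(\lambda u)\geq\lambda^{1-\kappa_1}p(u)$. Hence $\rho=p(|x_1|)$ and $\omega_i=w_i\circ p^{-1}$ satisfy (\ref{e2.2})--(\ref{e2.4}) with $\kappa=(\kappa_1\vee\kappa_2)/(1-\kappa_1)$.

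\begin{thebibliography}{Nash}

\bibitem[Aro]{Aro} Aronson, D.~G., Bounds for the fundamental solution of a parabolic equation. {\em Bull.\ Amer.\ Math.\ Soc.} {\bf 73} (1967), 890--896.

\bibitem[BCS]{BCS} Boutayeb, S., Coulhon, T., and Sikora, A., A new approach to pointwise heat kernel upper bounds on doubling metric measure spaces. {\em Adv.\ Math.} {\bf 270} (2015), 302--374.

\bibitem[Bou]{Bou} Bouton, H., Upper and lower bounds for heat kernels with very strong degeneracy. arXiv:2610.29325.

\bibitem[DMP]{DMP} D'Ancona, P., Maheux, P., and Pierfelice, V., Log-Sobolev inequalities for semi-direct product operators and applications. arXiv:1412.1627.

\bibitem[EK]{EK} Escobedo, M., and Kavian, O., Variational problems related to self-similar solutions of the heat equation. {\em Nonlinear Anal.} {\bf 11} (1987), 1103--1133.

\bibitem[FL]{FL} Franchi, B., and Lanconelli, E., H\"older regularity theorem for a class of linear nonuniformly elliptic operators with measurable coefficients. {\em Ann.\ Scuola Norm.\ Sup.\ Pisa} {\bf 10} (1983), 523--541.

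\bibitem[FOT]{FOT} Fukushima, M., Oshima, Y., and Takeda, M., {\em Dirichlet forms and symmetric Markov processes}. de Gruyter, Berlin, 1994.

\bibitem[Gaf]{Gaf} Gaffney, M.~P., The conservation property of the heat equation on Riemannian manifolds. {\em Comm.\ Pure Appl.\ Math.} {\bf 12} (1959), 1--11.

\bibitem[Gri1]{Gri1} Grigor'yan, A., Heat kernel upper bounds on a complete non-compact manifold. {\em Rev.\ Mat.\ Iberoamericana} {\bf 10} (1994), 395--452.

\bibitem[Gri2]{Gri2} Grigor'yan, A., Gaussian upper bounds for the heat kernel on arbitrary manifolds. {\em J.\ Differential Geom.} {\bf 45} (1997), 33--52.

\bibitem[He]{He} He, D., Isoperimetric inequality for degenerate elliptic operators of Grushin type. arXiv:2605.08818.

\bibitem[Kig]{Kig} Kigami, J., Local Nash inequality and inhomogeneity of heat kernels. {\em Proc.\ London Math.\ Soc.} {\bf 89} (2004), 525--544.

\bibitem[Mit]{Mit} Mitidieri, E., A simple approach to Hardy inequalities. {\em Math.\ Notes} {\bf 67} (2000), 479--486.

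\bibitem[MO]{MO} Mourrat, J.-C., and Otto, F., Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments. {\em J.\ Funct.\ Anal.} {\bf 270} (2016), 201--228.

\bibitem[Nash]{Nash} Nash, J., Continuity of solutions of parabolic and elliptic equations. {\em Amer.\ J.\ Math.} {\bf 80} (1958), 931--954.

\bibitem[RS1]{RS1} Robinson, D.~W., and Sikora, A., Analysis of degenerate elliptic operators of Gru\v{s}in type. {\em Math.\ Z.} {\bf 260} (2008), 475--508. Numbering as in arXiv:math/0607584; revised version arXiv:1305.7002.

\bibitem[RS2]{RS2} Robinson, D.~W., and Sikora, A., The limitations of the Poincar\'e inequality for Gru\v{s}in type operators. {\em J.\ Evol.\ Equ.} {\bf 14} (2014), 535--563.

\bibitem[Sal]{Sal} Saloff-Coste, L., A note on Poincar\'e, Sobolev, and Harnack inequalities. {\em Internat.\ Math.\ Res.\ Notices} (1992), no.~2, 27--38.

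\end{thebibliography}

\end{document}
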